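# The higher-genus logarithmic/orbifold conjecture: a counterexample and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Battistella, Nabijou and Ranganathan conjectured that, in every genus, the logarithmic Gromov–Witten invariants of a simple normal crossings pair equal the constant-term orbifold invariants of a sufficiently refined blowup. We disprove this in every positive genus, already for toric surfaces with point insertions. We also prove two all-genus comparisons for arbitrary pairs. The constant-term orbifold class equals the naive class. After a sufficiently refined blowup, it differs from the logarithmic class only along curves with a cycle of components inside the boundary. In particular, the conjecture holds after inserting $\lambda_g$.

## 1. Introduction

### 1.1. The problem

Let $X$ be a smooth complex projective variety and $D=D_1+\dots+D_k$ a simple normal crossings divisor. We assume that intersections of the $D_i$ are connected, which can be arranged by blowing up strata.

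*Numerical data* $\Lambda=(g,n,\beta,c)$ consist of a genus, a number of markings, a curve class, and contact orders $c_{ji}\ge 0$ of the marking $p_j$ with $D_i$, such that $\sum_j c_{ji}=D_i\cdot\beta$. We assume $(g,n)\ne(1,0)$; invariants in that case reduce to $(1,1)$ by the divisor equation.

Let $M_\Lambda(X)\subset\overline M_{g,n}(X,\beta)$ be the closed substack where $p_j$ maps to $D_i$ whenever $c_{ji}>0$. Pushing forward virtual classes gives three elements of its rational Chow group.

* $\mathrm{Log}_\Lambda(X|D)$ comes from logarithmic stable maps [AC, Ch, GS].
* $\mathrm{Orb}_\Lambda(X|D)$ comes from root stacks. Twisted stable maps [AGV] to the stack of $r_i$-th roots of the $D_i$, with ages $c_{ji}/r_i$, give a class $\mathrm{Orb}_{\Lambda,r}(X|D)$. It is a polynomial in $r=(r_1,\dots,r_k)$ for large $r_i$ [TY2], and $\mathrm{Orb}_\Lambda$ is its constant term.
* $\mathrm{Naive}_\Lambda(X|D)$ comes from maps with a separate logarithmic lift for each $D_i$ [BNR]; see §2.1.

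A *strata blowup* $\pi:(X^\dagger|D^\dagger)\to(X|D)$ is an iterated blowup along strata, with $D^\dagger$ the reduced preimage of $D$. The data $\Lambda$ lift canonically to it (§2.3).

**Conjecture W** [BNR]. *For each $\Lambda$, in arbitrary genus, there is a sufficiently refined strata blowup such that the constant-term orbifold invariants of $(X^\dagger|D^\dagger)$ agree with the logarithmic invariants of $(X|D)$.*

### 1.2. Previous results

For smooth $D$, the comparison is due to Abramovich–Cadman–Wise in genus zero [ACW], to Tseng–You in all genera [TY1], and to Fan–Wu–You for cycles [FWY]. Crumplin studied the universal smooth pair and recovered the genus-one case there [Cr]. Wang extended that case to negative contact orders [Wa].

For arbitrary $D$, Battistella–Nabijou–Ranganathan treated genus zero. They proved both the conjecture and the equality $\mathrm{Orb}=\mathrm{Naive}$ in that case [BNR], and later allowed negative contact orders [BNR2]. Blowups are necessary by [NR, BNTY].

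For $g>0$ and singular $D$, we know of no previous comparison theorem. Crumplin lists $\mathrm{Orb}=\mathrm{Naive}$ as conjectural and announces related work with Johnston [Cr, §1].

### 1.3. Results

Let $S$ be a smooth projective toric surface with toric boundary $D$. Let $G$ be a nef divisor such that $\beta=D+G$ is ample, and put $g=h^0(S,G)$. Take $D_i\cdot\beta$ markings of contact order one along each $D_i$, and $g-1$ markings of contact order zero. Let $\gamma$ impose a point of $D_i$ at each marking of the first kind, and a point of $S$ at each marking of the second kind.

**Theorem A.** *For these data and for every strata blowup $S^\dagger\to S$,*
$$\int_{\mathrm{Log}_\Lambda(S|D)}\gamma=0,\qquad \int_{\mathrm{Orb}_\Lambda(S^\dagger|D^\dagger)}\gamma=1 .$$
*Taking $S=\mathbb P^1\times\mathbb P^1$ and $\beta=(2,g+1)$ shows that Conjecture W fails in every genus $g\ge1$.*

The smallest case concerns plane cubics through nine general points of the coordinate triangle. The only such cubic is the triangle itself. The orbifold theory of every blowup counts it, and the logarithmic theory does not.

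**Theorem B.** *For every $(X|D)$ and $\Lambda$, we have $\mathrm{Orb}_\Lambda(X|D)=\mathrm{Naive}_\Lambda(X|D)$.*

Call a map $C\to X$ *acyclic* if the components mapping into $D$ span a forest in the dual graph of $C$. This is an open condition, since a cycle inside $D$ persists under specialization. It holds whenever $C$ has compact type.

**Theorem C.** *For every $(X|D)$ and $\Lambda$ there is a strata blowup such that, for it and for every further strata blowup, the class*
$$\pi_*\mathrm{Orb}_\Lambda(X^\dagger|D^\dagger)-\mathrm{Log}_\Lambda(X|D)$$
*is supported on the locus of maps that are not acyclic. In particular,*
$$\lambda_g\cap\pi_*\mathrm{Orb}_\Lambda(X^\dagger|D^\dagger)=\lambda_g\cap\mathrm{Log}_\Lambda(X|D).$$

### 1.4. Method

We use the idea behind Herr's log product formula [He], which builds on [Be]. Logarithmic maps to a product form a *fine and saturated* (fs) fibre product over the moduli of curves. Virtual classes are then compared using Costello's birational pushforward and the commutativity of Gysin maps.

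We apply this to the universal target $[\mathbb A^1/\mathbb G_m]^k$. For twisted curves, the fs and ordinary fibre products are birational, which leads to Theorem B. For logarithmic maps, the ordinary product has extra components. Theorems A and C concern which of their contributions a blowup can remove.

The orbifold product argument appears in genus zero in [BNTY, BNR]. Approximating a universal target by projective ones follows [BHPSS]. The contrast between compact type and curves with cycles has a precedent for double ramification cycles [HPS].

## 2. Logarithmic and naive maps

We use Kresch's Chow groups with rational coefficients [Kr], virtual pullbacks [Ma], and pushforward along proper morphisms of Deligne–Mumford type [BS, Appendix B]. Virtual pullbacks commute with each other, with flat pullback and with proper pushforward. Our stacks have affine stabilizers because $(g,n)\neq(1,0)$. A class on a stack locally of finite type means a compatible system of classes on its finite type open substacks.

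### 2.1. Universal stacks

Let $\mathfrak M$ be the stack of prestable $n$-marked curves of genus $g$, and let $\mathcal A=[\mathbb A^1/\mathbb G_m]$. Let $\mathfrak A$ be the stack of maps from such curves to $\mathcal A$, that is, of curves with a line bundle and section $(L,s)$. Its $k$-fold fibre power $\mathfrak A^{(k)}$ over $\mathfrak M$ parametrizes maps to $\mathcal A^k$.

The divisor $D$ defines a smooth map $X\to\mathcal A^k$ with relative tangent bundle $T_X(-\log D)$. It induces
$$\phi:M=\overline M_{g,n}(X,\beta)\longrightarrow\mathfrak A^{(k)},$$
with the perfect obstruction theory given by $R\Gamma(C,f^*T_X(-\log D))$.

Let $\mathfrak L$ be the stack of minimal logarithmic maps to $\mathcal A^k$ with contact orders $c$. Let $\mathfrak L_i$ be the corresponding stack for the $i$-th factor. We use these standard facts [AC, Ch, GS, AW].

* $\mathfrak L$ is the fs fibre product of the $\mathfrak L_i$ over $\mathfrak M$. The maps $\mathfrak L_i\to\mathfrak A$ and $\mathfrak L\to\mathfrak A^{(k)}$ are finite.
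* $\mathfrak L$ and $\mathfrak L_i$ are log étale over $\mathfrak M$. In each, the locus of smooth curves not mapping into the boundary is dense and isomorphic to $\mathfrak M^{\rm sm}$. Thus each is irreducible of dimension $3g-3+n$.
* $\mathrm{Log}_\Lambda(X|D)$ is the pushforward of $\phi^![\mathfrak L]$.

Let $\mathfrak N$ be the *ordinary* fibre product of the $\mathfrak L_i$ over $\mathfrak M$. With $\Delta:\mathfrak M\to\mathfrak M^k$ the diagonal, put
$$[\mathfrak N]^{\rm vir}=\Delta^!\big([\mathfrak L_1]\times\dots\times[\mathfrak L_k]\big).$$
The naive class is the pushforward of $\phi^![\mathfrak N]^{\rm vir}$.

To rewrite it, let $\mathfrak A_i\subset\mathfrak A$ be the closed substack where $s(p_j)=0$ whenever $c_{ji}>0$. Let $\alpha_i\in A_*(\mathfrak A_i)$ be the pushforward of $[\mathfrak L_i]$. Write $\Phi:M\to\mathfrak A^k$ for the map to the absolute product, and set $\Phi^!=\phi^!\Delta^!$. Then
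$$\mathrm{Naive}_\Lambda(X|D)=\Phi^!(\alpha_1\times\dots\times\alpha_k).\tag{1}$$

### 2.2. Equations for a logarithmic lift

Fix a complex point $(C,(L_i,s_i))$ of $\mathfrak A^{(k)}$. For a vertex $v$ of the dual graph, let $C_v$ be the normalized component, and let $I_v=\{i: s_i|_{C_v}=0\}$.

A *framing* is a collection of nonzero rational sections $\eta_{v,i}$ of $L_i|_{C_v}$ such that:

1. $\eta_{v,i}=s_i$ for $i\notin I_v$;
2. $\eta_{v,i}$ has order $c_{ji}$ at a marking $p_j$, and has no zeros or poles away from the special points;
3. the orders at the two branches of each node are opposite.

Consider an edge $e$ oriented from $v$ to $w$. Let $m_e\in\mathbb Z^k$ be the order vector of $\eta_v$ at the node. Choose local coordinates on the two branches and bases of the fibres of the $L_i$. Let $a_e,b_e\in(\mathbb C^*)^k$ be the leading coefficients of $\eta_v$ and $\eta_w$.

Let $K\cong\mathbb C^*\times\mathbb Q$ be the group of monomials $a\epsilon^q$. Call $q$ the *valuation*, and let $K_+$ be the set of monomials of positive valuation. Put
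$$P_v=\{x\in K^k: x_i\in K_+\text{ for }i\in I_v,\ x_i=1\text{ for }i\notin I_v\}.$$
Consider the following system in unknowns $x_v\in P_v$ and $t_e\in K_+$, with products taken coordinatewise:
$$b_e\,x_w=a_e\,x_v\,t_e^{m_e}\qquad\text{for every edge }e:v\to w.\tag{2}$$

**Lemma 2.1.** *The map lifts to $\mathfrak L$ if and only if (2) is solvable for some framing. It lifts to $\mathfrak N$ if and only if, for some framing, each of the $k$ coordinates of (2) is solvable separately.*

This description is well known; compare [GS, Te].

*Proof.* The second assertion follows from the first with $k=1$. For the first, it suffices to consider lifts over the standard log point. We call the generator of its monoid $\epsilon$, and clear denominators in valuations when necessary.

A log curve structure on $C$ is specified by a relation $zz'=t_e$ at each node, where $z,z'$ are the branch coordinates. A lift of $(L_i,s_i)$ is a section of the $L_i$-twist of $M_C$ mapping to $s_i$.

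Away from the nodes, a section of the twist of $M_C^{\rm gp}$ is a power of $\epsilon$ times a rational section with zeros and poles only at markings. At a node it has the form
$$uz^m\epsilon^q=u\,t_e^m(z')^{-m}\epsilon^q,$$
with $u$ a unit. Hence the sections $x_{v,i}\eta_{v,i}$ glue exactly when condition 3 and (2) hold. The glued section lies in $M_C$ when the valuations and contact orders are nonnegative. Its image in $L_i$ is obtained by setting $\epsilon=0$, which accounts for condition 1 and the definition of $P_v$. ∎

### 2.3. Blowups

Let $\Sigma\subset\mathbb R^k_{\geq0}$ be the cone complex of $(X|D)$, and let $\mathcal A_X\subset\mathcal A^k$ be the open image of $X$. We may assume that each vector $c_j$ lies in $\Sigma$, since otherwise the spaces of stable maps in question are empty.

A strata blowup corresponds to an iterated star subdivision $\Sigma^\dagger$, and $X^\dagger=X\times_{\mathcal A_X}\mathcal A_{X^\dagger}$. Write $D_\rho$, for $1\le\rho\le l$, for the components of $D^\dagger$. Their primitive ray generators $u_\rho\in\mathbb N^k$ satisfy $\pi^*D_i=\sum_\rho u_{\rho i}D_\rho$.

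The lifted contact orders are defined by $c_j=\sum_\rho c_{j\rho}u_\rho$, using the smallest cone containing $c_j$. The lifted class is determined by $\pi_*\beta^\dagger=\beta$ and $D_\rho\cdot\beta^\dagger=\sum_jc_{j\rho}$.

A framing $\eta$ of a map to $\mathcal A_{X^\dagger}$ induces a framing of its composite to $\mathcal A_X$:
$$\bar\eta_{v,i}=\prod_\rho\eta_{v,\rho}^{\,u_{\rho i}}.\tag{3}$$

## 3. Proof of Theorem B

We use the following published result. It combines [FWY, Theorems 3.1 and 3.13] with the comparison of relative and logarithmic classes in [AMW].

**Smooth divisor theorem.** *Let $H$ be a smooth divisor in a smooth projective variety $Y$. Then $\mathrm{Orb}_{\Lambda,r}(Y|H)\in A_*(M_\Lambda(Y))$ is a polynomial in $r$ for large $r$, with constant term $\mathrm{Log}_\Lambda(Y|H)$.*

A polynomial is determined by its values on tuples of large distinct primes. We therefore take the $r_i$ to be such primes.

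### Step 1. A product formula

Let $\mathfrak P$ be the smooth stack of twisted curves with line bundles $\mathcal L_1,\dots,\mathcal L_k$ such that:

* stabilizers act faithfully on $\bigoplus\mathcal L_i$ and trivially on each $\mathcal L_i^{r_i}$;
* $\mathcal L_i$ has age $c_{ji}/r_i$ at $p_j$.

Let $\mathfrak O\to\mathfrak P$ parametrize a section of each $\mathcal L_i$. The obstruction theory $\bigoplus R\Gamma(\mathcal L_i)$ gives a class $[\mathfrak O]^{\rm vir}$. Taking $r_i$-th powers defines $\mathfrak O\to\mathfrak A^{(k)}$, which is proper and of Deligne–Mumford type [AV].

The space of twisted stable maps to the root stack $X_r$ is $M\times_{\mathfrak A^{(k)}}\mathfrak O$. Its virtual class is $\phi^![\mathfrak O]^{\rm vir}$. This is functoriality of virtual pullback for $X_r\to\mathcal A^k\to B\mathbb G_m^k$, whose first arrow is a base change of $X\to\mathcal A^k$.

Define $\mathfrak P_i$ and $\mathfrak O_i$ in the same way using only the index $i$. Keeping only the $r_i$-part of each stabilizer gives
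$$\nu:\mathfrak P\longrightarrow\mathfrak P_1\times_{\mathfrak M}\dots\times_{\mathfrak M}\mathfrak P_k.$$

A twisting of order $r$ at a node amounts to an $r$-th root of its smoothing parameter [Ol]. So each $\mathfrak P_i$ is flat over $\mathfrak M$. At each node, $\nu$ is modelled on the normalization of the curve $\{\tau_i^{r_i}=\tau_{i'}^{r_{i'}}\}$, where $i,i'$ run over the indices twisting that node. Thus $\nu$ is finite. It is an isomorphism over smooth curves, and by flatness these are dense in its target. Therefore
$$\nu_*[\mathfrak P]=\Delta^!\big([\mathfrak P_1]\times\dots\times[\mathfrak P_k]\big).$$

Partial coarsening does not change $R\Gamma(\mathcal L_i)$. So $\mathfrak O\to\mathfrak P$, with its obstruction theory, is a base change of $\prod\mathfrak O_i\to\prod\mathfrak P_i$. Let $\alpha_i(r_i)\in A_*(\mathfrak A_i)$ be the pushforward of $[\mathfrak O_i]^{\rm vir}$. Commuting virtual pullbacks with $\nu_*$ and with each other gives
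$$\mathrm{Orb}_{\Lambda,r}(X|D)=\Phi^!\big(\alpha_1(r_1)\times\dots\times\alpha_k(r_k)\big).\tag{4}$$

### Step 2. Projective models for the universal target

Fix $N>\dim M$. Let $Y^\circ$ be the total space of $\mathcal O(-1,1)$ on $\mathbb P^N\times\mathbb P^N$. Let $H$ be its zero section and $Y$ its projective completion.

A map $C\to Y^\circ$ consists of a pair $(L,s)$, a line bundle $B$, and two tuples of $N+1$ sections generating $B$ and $B\otimes L$.

Choose a relatively ample line bundle $\mathcal B$ on the universal curve over $M$, of constant fibre degree $d$. After taking a power, $\mathcal B$ and all $\mathcal B\otimes f^*\mathcal O(D_i)$ are fibrewise globally generated with vanishing $H^1$.

Let $V_i$ be the open substack of stable maps to $Y$ which land in $Y^\circ$ and satisfy
$$\deg B=d,\qquad \deg L=D_i\cdot\beta,\qquad H^1(B)=H^1(B\otimes L)=0.$$
On $Y^\circ$, the bundle $T_Y(-\log H)$ is a quotient of $\mathcal O(1,0)^{N+1}\oplus\mathcal O(0,1)^{N+1}$. Hence $v_i:V_i\to\mathfrak A$ has vanishing obstruction spaces. It is smooth, and its virtual pullback is the flat pullback $v_i^*$.

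Restricting the smooth divisor theorem for $(Y|H)$ to $V_i$ now gives:
$$v_i^*\alpha_i(r_i)\text{ is polynomial for large }r_i\text{, with constant term }v_i^*\alpha_i.\tag{5}$$

### Step 3. Descent

Put $\widetilde M=M\times_{\mathfrak A^k}\prod V_i$, with smooth projection $v:\widetilde M\to M$. We claim that $v^*$ is injective on $A_*(M_\Lambda(X))$.

Let $E\to M$ be the vector bundle parametrizing $N+1$ sections of $\mathcal B$ and of each $\mathcal B\otimes f^*\mathcal O(D_i)$. Let $E^\circ$ be the open subset where each tuple generates. Its complement has codimension at least $N$ in each fibre, and so has dimension less than $\operatorname{rk}E$. By excision and homotopy invariance, pullback from $M_\Lambda(X)$ to its preimage in $E^\circ$ is injective.

There is a tautological $M$-morphism $\sigma:E^\circ\to\widetilde M$. Both stacks are smooth over $M$. So $\sigma$ is a local complete intersection morphism, and $\sigma^!v^*$ is the injective pullback just considered. This proves the claim.

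By (4),
$$v^*\mathrm{Orb}_{\Lambda,r}(X|D)=\Phi^!\Big(\prod_i v_i^*\alpha_i(r_i)\Big).$$
By (5) and (1), the right side is a polynomial with constant term $v^*\mathrm{Naive}_\Lambda(X|D)$. Injectivity of $v^*$ proves Theorem B. ∎

## 4. Proof of Theorem A

Fix a strata blowup $\pi:S^\dagger\to S$, possibly the identity. The lifted curve class is $\pi^*\beta$. Index the boundary components cyclically by $\rho\in\mathbb Z/l$, and write
$$\pi^*D=\sum_\rho d_\rho D_\rho .$$
Strict transforms have $d_\rho=1$. If an exceptional divisor has primitive ray $(p,q)$ in toric coordinates at a corner of $D$, then $d_\rho=p+q$.

By Theorem B, we may compute the naive invariant in place of the orbifold one.

### Step 1. The curve through the points

A nef divisor on $S$ is base point free and has no higher cohomology. Choose a smooth $C'\in|G|$ meeting $D$ transversally away from the corners. It may be empty or disconnected. Since $C'$ is reduced, we can choose $g-1$ points of $C'\setminus D$ through which no other member of $|G|$ passes. These are our interior point conditions.

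For each boundary marking, choose a general point $y_j$ on the prescribed component of $D$. The line bundle $\mathcal O_D(\beta-\sum y_j)$ has multidegree zero. Moving one $y_j$ moves it through $\operatorname{Pic}^0(D)=\mathbb C^*$, so it is nontrivial and has no sections.

Every member of $|\beta|$ through the $y_j$ therefore contains $D$. The only member through all our points is
$$C_0=D+C'.$$
This holds scheme-theoretically, because the conditions are linear. The curve $C_0$ is nodal, all its nodes lie on $D$, and $p_a(C_0)=\chi(K_S+\beta)=g$.

### Step 2. There is only one possible stable map

Let $f:C\to S^\dagger$ be a stable map which satisfies the point conditions and admits a framing $\eta$. Homological and linear equivalence agree on $S^\dagger$, so $f_*[C]=\pi^*C_0$. Thus $\bar f=\pi f$ maps $C$ onto $C_0$, with degree one over each component.

*The fibres of $\bar f$ are connected.* Each connected component of a fibre contains the image of a point of the normalization of $C_0$. So only the nodes of $C_0$ need attention.

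At a node, one branch lies in some $D_i$. The other is transverse to $D_i$, and $\bar\eta_i$ has a simple zero on it. Suppose the two branches meet different connected components of the fibre. Then this zero is either an unmarked smooth point of $C$, or the only attaching point of an unmarked subcurve contracted by $\bar f$. The first case contradicts the definition of a framing. In the second, summing orders shows that $\bar f^*\mathcal O(D_i)$ has degree $-1$ on the contracted subcurve, which is impossible.

Since $p_a(C)=p_a(C_0)$, every fibre is now a point or a rational tree. Away from the corners $\pi$ is an isomorphism, and stability forces the fibre to be a point.

*The fibres over corners are chains.* Consider the fibre over $D_i\cap D_{i+1}$. On each of its components $C_v$, the pair $(\bar\eta_{v,i},\bar\eta_{v,i+1})$ maps the complement of the special points to the torus of $S$. The map $f|_{C_v}$ is the composite with the projection to the relevant torus orbit of $S^\dagger$. Indeed, the characters of that orbit are monomials in the $s_\rho$ with $\rho\notin I_v$.

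A component with only one special point would thus be constant and unstable. So the fibre is a chain joining $D_i$ to $D_{i+1}$. The order vector is constant along the chain, and its two ends show that it equals $(-1,1)$.

By stability, each component of the chain covers an exceptional $D_\rho$. The cover is totally ramified at its two nodes. If $D_\rho$ has ray $(p,q)$, its degree is
$$|\det((p,q),(-1,1))|=d_\rho.$$
Since $f_*[C]=\pi^*C_0$, each exceptional divisor is covered by exactly one component.

This determines $f$. Its domain is $C'\cup\bigcup_\rho R_\rho$, where the rational curves $R_\rho$ form a cycle and $R_\rho\to D_\rho$ is $z\mapsto z^{d_\rho}$. In particular,
$$|\operatorname{Aut}f|=\prod_\rho d_\rho.\tag{6}$$

### Step 3. The map is naive but not logarithmic

Let $e_\rho=R_\rho\cap R_{\rho+1}$, and let $E_\rho$ be the set of all nodes on $R_\rho$. For $e\in E_\rho$, let $n_{\rho,e}$ be the vanishing order of $s_\rho$ on the other branch. It equals $d_{\rho-1}$ at $e_{\rho-1}$, equals $d_{\rho+1}$ at $e_\rho$, and equals $1$ at nodes on $C'$.

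A framing requires, for each $\rho$, a rational section of $f^*\mathcal O(D_\rho)|_{R_\rho}$ with simple zeros at the markings and poles of order $n_{\rho,e}$ at the nodes. The degrees agree, so this section exists and is unique up to a scalar. The nontrivial equations in (2) are
$$x_\rho=\kappa_{\rho,e}\,t_e^{\,n_{\rho,e}}\qquad(e\in E_\rho),\tag{7}$$
with $x_\rho\in K_+$ and constants $\kappa_{\rho,e}\in\mathbb C^*$. For each single $\rho$ they are solvable. Hence $f$ lifts to $\mathfrak N$.

Suppose they are solvable simultaneously. Equate the expressions for $x_\rho$ at $e_{\rho-1}$ and $e_\rho$, raise to the power $d_\rho$, and multiply over $\rho$. The $t_e$ cancel, leaving
$$\prod_\rho\big(\kappa_{\rho,e_{\rho-1}}/\kappa_{\rho,e_\rho}\big)^{d_\rho}=1.\tag{8}$$

Now move one boundary marking from $y$ to $y'$, in the toric coordinate $z$ of its component. This multiplies the rational section on that component by $(z-y')/(z-y)$. It therefore multiplies the left side of (8) by $(y'/y)^{\pm1}$. So (8) fails for general points, and $f$ has no logarithmic lift.

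Taking $S^\dagger=S$, we see that no logarithmic stable map satisfies the point conditions. The logarithmic invariant is $0$.

### Step 4. The multiplicity

Let $Q$ be the stack of naive stable maps to $S^\dagger$ satisfying the point conditions. It is nonempty and zero-dimensional, and its virtual dimension is zero. We compute its virtual degree.

*The points of $Q$.* Put $h_\rho=\operatorname{lcm}\{n_{\rho,e}:e\in E_\rho\}$. The minimal monoid of a lift to $\mathfrak L_\rho$ is free. It has one generator for each node outside $E_\rho$, and one further generator $\tau_\rho$. The minimal lifts are the solutions
$$x_\rho=\tau_\rho^{h_\rho},\qquad t_e=w_{\rho,e}\,\tau_\rho^{h_\rho/n_{\rho,e}},\qquad \kappa_{\rho,e}\,w_{\rho,e}^{\,n_{\rho,e}}=1\tag{9}$$
of (7), modulo rescaling $\tau_\rho$ by $\mu_{h_\rho}$. This action is free. So the number of lifts is
$$d_{\rho-1}d_{\rho+1}/h_\rho.\tag{10}$$

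*Local equations.* Now let $t_e$ denote the smoothing parameter of $e$ on $\mathfrak M$. The map $\mathfrak L_\rho\to\mathfrak M$ is log étale. Locally it is therefore obtained by adjoining $\tau_\rho$ and units $w_{\rho,e}$, up to rescaling, subject to $t_e=w_{\rho,e}\tau_\rho^{h_\rho/n_{\rho,e}}$. In particular, $\mathfrak L_\rho$ is smooth at our points.

Each $e_\rho$ belongs to two of the sets $E_\rho$, and every other node belongs to one. Eliminate the $t_e$. Then $\mathfrak N$ is locally cut out, in a smooth stack of dimension $\dim\mathfrak M+l$, by the $l$ equations
$$w_{\rho,e_\rho}\,\tau_\rho^{h_\rho/d_{\rho+1}}=w_{\rho+1,e_\rho}\,\tau_{\rho+1}^{h_{\rho+1}/d_\rho}.\tag{11}$$

The map $Q\to\mathfrak N$ has a perfect obstruction theory, and $Q$ has virtual dimension zero. Hence each complete local ring of $Q$ has a presentation with as many equations as variables, in which $l$ of the equations are (11). These rings are Artinian, so they are complete intersections. The virtual class of $Q$ is therefore its fundamental class.

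*The substack $\{\tau_1=\dots=\tau_l=0\}\subset Q$ is reduced.* Consider a first-order deformation within it. No node is smoothed, each $R_\rho$ stays in $D_\rho$, and $s_\rho$ keeps its vanishing orders on the adjacent branches.

The stabilization of $\pi f$ deforms $C_0$ within $|\beta|$ through the given points, so it is constant by Step 1. Each exceptional $R_\rho$ remains a cover of $D_\rho$ totally ramified at its two nodes, and such a cover is rigid. Thus $f$ does not deform. Its lifts are the choices of roots in (9), so they do not deform either.

The equations (11) lie in the ideal $(\tau_1,\dots,\tau_l)$. By reducedness, the remaining equations and the $\tau_\rho$ generate the maximal ideal, and so form a regular system of parameters. Each local ring of $Q$ is therefore the quotient of $\mathbb C[[\tau_1,\dots,\tau_l]]$ by (11), with the $w$'s units.

*The length.* Give $\tau_\rho$ the weight $1/(h_\rho d_\rho)$. The leading form of the $\rho$-th equation in (11) is then homogeneous of weight $1/(d_\rho d_{\rho+1})$.

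Suppose these forms had a common zero $\tau^0\ne0$. All its coordinates would be nonzero. Substituting $\tau_\rho=\tau^0_\rho\,\epsilon^{1/(h_\rho d_\rho)}$ in (9) would solve (7) simultaneously, contrary to Step 3.

So the leading forms are a regular sequence. By the weighted Bézout formula, the length is
$$\frac{\prod_\rho(d_\rho d_{\rho+1})^{-1}}{\prod_\rho(h_\rho d_\rho)^{-1}}=\prod_\rho\frac{h_\rho}{d_\rho}.$$
Combining this with (6) and (10) gives
$$\deg[Q]^{\rm vir}=\frac1{\prod_\rho d_\rho}\cdot\prod_\rho\frac{d_{\rho-1}d_{\rho+1}}{h_\rho}\cdot\prod_\rho\frac{h_\rho}{d_\rho}=1.$$
This proves Theorem A. ∎

## 5. Proof of Theorem C

### 5.1. An elimination lemma

For $\chi\in\mathbb Z^k$ and $x\in K^k$, write $x^\chi=\prod x_i^{\chi_i}$. For a finite set $\Xi\subset\mathbb Z^k$, define
$$\mathrm{sp}_\Xi:K^k\to(\mathbb P^1)^\Xi,\qquad x\mapsto(x^\chi|_{\epsilon=0})_{\chi\in\Xi}.$$
Call a subset of $K^k$ *$\Xi$-saturated* if it is a union of fibres of $\mathrm{sp}_\Xi$. This property is preserved by unions, intersections, translation by $(\mathbb C^*)^k$, and enlarging $\Xi$. Each $P_v$ is saturated for the standard basis.

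For $W\subset K^k$ and $m\in\mathbb Z^k$, put
$$W^{(m)}=\{x: xt^m\in W\text{ for some }t\in K_+\}.$$
Note that $(W^{(m)})^{(m)}\subset W^{(m)}$.

**Lemma 5.1.** *Given $\Xi$ and $m$, there is a finite set $\Xi'$ such that $W^{(m)}$ is $\Xi'$-saturated for every $\Xi$-saturated $W$.*

*Proof.* We may assume that $W$ is a single fibre. It is defined by prescribing $x^\chi\in\mathbb C^*$ for some $\chi\in\Xi$, and a strict sign for the valuation of $x^\chi$ for the others. There are finitely many such sign patterns, so fix one.

Use $K=\mathbb C^*\times\mathbb Q$. If the set $\{(x,t):t\in K_+,\ xt^m\in W\}$ is nonempty, it is a product of two factors. One is a coset of an algebraic subgroup $T\subset(\mathbb C^*)^{k+1}$. The other is a cone defined by strict inequalities in the rational cocharacter space of $T$. The subgroup and the cone depend only on the pattern and on $m$.

Let $T'$ be the image of $T$ in $(\mathbb C^*)^k$. The projection $W^{(m)}$ is the product of a coset of $T'$ and the image cone. By Fourier–Motzkin elimination, that cone is defined by finitely many strict inequalities in the rational cocharacter space of $T'$. Include in $\Xi'$ integral forms defining these inequalities, and generators of the group of characters trivial on $T'$. ∎

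Say that $\Sigma^\dagger$ is *adapted to $\Xi$* if, on each of its cones, each $\chi\in\Xi$ is nonnegative or nonpositive. Adapted subdivisions can be obtained by iterated star subdivision [DP, §2]. Every refinement of an adapted subdivision is adapted.

### 5.2. Lifting acyclic maps

A *contraction* $C^\dagger\to C$ of marked prestable curves collapses some rational trees and is otherwise an isomorphism. Each collapsed tree carries at most two markings and attaching points in total.

Let $\mathfrak U$ be a finite type open substack of the stack of acyclic maps to $\mathcal A_X$, containing the image of the acyclic locus of $M$.

**Proposition 5.2.** *There is a finite set $\Xi$, depending only on $\mathfrak U$ and $c$, with the following property. Let $\Sigma^\dagger$ be adapted to $\Xi$, and let $C^\dagger\to\mathcal A_{X^\dagger}$ have a naive lift with the lifted contact orders. Suppose its composite to $\mathcal A_X$ factors through a contraction $C^\dagger\to C$, with $C\to\mathcal A_X$ in $\mathfrak U$. Then $C\to\mathcal A_X$ lifts to $\mathfrak L$.*

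*Proof.* **A framing of $C$.** Take a framing $\eta$ of $C^\dagger$ as in Lemma 2.1, and form $\bar\eta$ by (3). On a contracted component, the orders of $\bar\eta$ sum to zero.

Repeatedly remove contracted components with only one special point. The order vector at each node removed is zero. What remains of a collapsed tree is empty, or a chain joining two branches, or a chain joining a branch to a marking. The order vector is constant along each chain. Hence $\bar\eta$ restricts to a framing of $C$.

Its vectors $m_e$ are bounded independently of $\Sigma^\dagger$. At a vertex with $I_v=\emptyset$, the orders are nonnegative and sum to the degrees of the $L_i$. The edges not meeting such vertices form a forest, so their orders are then determined by the degrees on the other components. Since $\mathfrak U$ has finite type, only finitely many graphs with data $(I_v,m_e)$ occur.

**The choice of $\Xi$.** Cut the dual graph of $C$ at every vertex with $I_v=\emptyset$, giving each incident half-edge its own endpoint. This does not change (2), because $P_v=\{1\}$ there. An edge with two such endpoints has $m_e=0$ and $a_e=b_e$, so its equation holds. The other pieces are trees, by acyclicity. Root each tree and orient its edges away from the root.

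Define sets recursively, starting from the leaves:
$$W_e=(b_eW_w)^{(m_e)}\quad\text{for }e:v\to w,\qquad W_v=P_v\cap\bigcap_{e\text{ leaving }v}a_e^{-1}W_e.$$
Thus $W_v$ consists of the values $x_v$ that extend to a solution of (2) on the subtree below $v$.

By Lemma 5.1 and the finiteness above, one finite set $\Xi$ makes all possible $W_v$ and $W_e$ saturated. It does not depend on $\Sigma^\dagger$ or on the coefficients $a_e,b_e$. It remains to show that each $W_v$ is nonempty when $\Sigma^\dagger$ is adapted to $\Xi$.

**Positions coming from the blowup.** For a vertex $v$ of $C^\dagger$, let $I_v^\dagger$ be its set of vanishing sections. These index the rays of a cone of $\Sigma^\dagger$. Put
$$Z_v=\Big\{\prod_{\rho\in I_v^\dagger}x_\rho^{u_\rho}:x_\rho\in K_+\Big\}\subset P_v.$$
These nonempty sets have two properties.

(a) *Every translate of $Z_v$ by $(\mathbb C^*)^k$ lies in one fibre of $\mathrm{sp}_\Xi$.* Indeed, for $\chi\in\Xi$, the integers $\chi(u_\rho)$ with $\rho\in I_v^\dagger$ are all nonnegative or all nonpositive. So $x^\chi$ is either identically $1$ on $Z_v$ or has valuation of constant nonzero sign.

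(b) *For a single edge $v\to w$ of $C^\dagger$ with $v\ne w$, equation (2) for $\bar\eta$ has a solution with $x_v\in Z_v$ and $x_w\in Z_w$.* It suffices to solve the equation for $\eta$ and apply the monomial map (3). Fix any $t\in K_+$ and consider a coordinate $\rho$.

* If $\rho$ lies in both $I_v^\dagger$ and $I_w^\dagger$, take $x_{v,\rho}$ of large valuation and solve for $x_{w,\rho}$.
* If $\rho$ lies in exactly one, then $s_\rho$ vanishes to positive order on the other branch. The equation determines an element of $K_+$.
* If $\rho$ lies in neither, the equation is trivial.

**Induction.** We prove $Z_v\subset W_v$, starting from the leaves. Let $e:v\to w$ be an edge with $Z_w\subset W_w$. Let $v=v_0,v_1,\dots,v_q=w$ be the chain over $e$ in $C^\dagger$.

On an inner component of the chain, $\bar\eta_{v_j}$ is a monomial $a_jz^{m_e}$. Use $z$ and $z^{-1}$ as the coordinates at its two ends, and put $a_0=a_e$ and $a_q=b_e$. By (b), for each $j<q$ there are $y\in a_jZ_{v_j}$ and $t\in K_+$ with
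$$yt^{m_e}\in a_{j+1}Z_{v_{j+1}}.$$

Since $a_qZ_w\subset b_eW_w$, the set $a_{q-1}Z_{v_{q-1}}$ meets $W_e$. By (a), it is contained in $W_e$. Since $W_e^{(m_e)}\subset W_e$, the same argument continues along the chain and gives $a_eZ_v\subset W_e$.

This holds for every edge leaving $v$, so $Z_v\subset W_v$. Thus (2) is solvable, and Lemma 2.1 gives the lift. ∎

### 5.3. Comparison of the classes

Fix $\Sigma^\dagger$ adapted to $\Xi$. We use the comparison diagram of [AW] for the underlying maps.

Let $\mathfrak U^\dagger$ parametrize a point $C\to\mathcal A_X$ of $\mathfrak U$ together with a stable map
$$C^\dagger\to C\times_{\mathcal A_X}\mathcal A_{X^\dagger}$$
such that $C^\dagger\to C$ is a contraction and $\deg L_\rho=\sum_jc_{j\rho}$. This is a closed substack of a stack of stable maps, so it is proper and of Deligne–Mumford type over $\mathfrak U$.

The forgetful map $\mathfrak U^\dagger\to\mathfrak A^{(l)}$ is étale. Indeed, a contraction deforms uniquely with its source, since it becomes a stabilization after adding markings locally. A pair $(L,s)$ of degree zero on the contracted components also descends uniquely.

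Let $\mathfrak N'$ be the pullback to $\mathfrak U^\dagger$ of the universal naive stack for $X^\dagger$. Give it the pulled-back class $[\mathfrak N']^{\rm vir}$, of dimension $3g-3+n$. The projection $q:\mathfrak N'\to\mathfrak U$ is proper.

Over the acyclic locus of $M$, the space of stable maps to $X^\dagger$ is the base change of $\mathfrak U^\dagger\to\mathfrak U$. Its obstruction theory is pulled back from that of $\phi$. This is because $T_{X^\dagger}(-\log D^\dagger)=\pi^*T_X(-\log D)$, and pullback along a contraction preserves the cohomology of vector bundles. By Theorem B, on this locus,
$$\pi_*\mathrm{Orb}_\Lambda(X^\dagger|D^\dagger)=\phi^!q_*[\mathfrak N']^{\rm vir}.\tag{12}$$

Let $\mathfrak Z\subset\mathfrak U$ be the image of $\mathfrak L$. By Proposition 5.2, $q_*[\mathfrak N']^{\rm vir}$ is a class on $\mathfrak Z$. Let $\mathfrak Z^\circ\subset\mathfrak Z$ be the open locus of smooth curves not mapping into the boundary. Its complement has dimension less than $3g-3+n$. So a class of that dimension is determined by its restriction to $\mathfrak Z^\circ$.

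On $\mathfrak Z^\circ$ we have $\operatorname{div}(s_i)=\sum_jc_{ji}p_j$. The strict transform of such a map already has the prescribed degrees for all $L_\rho$. Any further components of $C^\dagger$ thus have total degree zero for a relatively ample combination of the $L_\rho$, and stability excludes them. Over $\mathfrak Z^\circ$, both $\mathfrak N'$ and $\mathfrak L$ are therefore the same open substack of $\mathfrak M^{\rm sm}$, with its fundamental class.

Hence $q_*[\mathfrak N']^{\rm vir}$ equals the pushforward of $[\mathfrak L]$ in $A_*(\mathfrak Z)$. By (12), the difference in Theorem C vanishes on the acyclic locus of $M_\Lambda(X)$. By excision, it is supported on the complement.

Every curve in that complement has a nonseparating node. After a finite cover, the residue at such a node gives a trivial quotient of the Hodge bundle. So $\lambda_g$ annihilates the difference. This proves Theorem C. ∎
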